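\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Ab}{\mathfrak{Ab}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\cha}{\mathrm{Ch}^{\ge 0}}
\newcommand{\Ce}{\mathsf{C}}
\newcommand{\bk}{\bar{K}}
\newcommand{\uc}{\underline{c}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\weq}{\overset{\sim}{\longrightarrow}}
\newcommand{\lweq}{\overset{\sim}{\longleftarrow}}
\DeclareMathOperator{\ho}{Ho}
\DeclareMathOperator{\alg}{Alg}
\DeclareMathOperator{\tot}{Tot}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{them}{Theorem}[section]
\newtheorem{coro}[them]{Corollary}
\newtheorem{lemm}[them]{Lemma}
\newtheorem{propo}[them]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[them]{Definition}
\newtheorem{rema}[them]{Remark}
\newtheorem{nota}[them]{Notation}

\begin{document}

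\title[Dold-Kan correspondence for algebras over operads]{Cosimplicial versus DG-algebras over an operad: the range of the Dold-Kan correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castiglioni and Corti\~nas proved that the Dold-Kan functor $K$ identifies the homotopy categories of cochain $DG$-rings and of cosimplicial rings. Let $P$ be any coloured operad of nonnegatively graded cochain complexes over any commutative ring. We show that
\[
K:\alg_P\to\alg_{KP}
\]
is a right Quillen equivalence whenever the standard model structure on $\alg_P$ exists. For $P$ concentrated in degree zero we determine exactly when $K$ is an equivalence of homotopy theories: the enveloping operad of every ordinary $P$-algebra must consist of cohomologically trivial modules. Examples show that freeness of the symmetric group actions on $P$ is not sufficient, and that existence of the model structure is not necessary. For associative monoids we prove that the cup product gives a homotopy inverse of $K$ in every abelian monoidal category. In particular, and contrary to a statement in the literature, simplicial and $DG$ coassociative coalgebras have the same homotopy theory.
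\end{abstract}

\maketitle

\section{Introduction}

Normalization identifies cosimplicial abelian groups with nonnegatively graded cochain complexes. The inverse functor $K:\cha\to\Ab^\Delta$ is given by
\begin{equation}\label{kintro}
K^nB=\bigoplus_{j=0}^nB^j\otimes\Lambda^j\Z^n .
\end{equation}
If $B$ is a $DG$-ring, the exterior product makes $KB$ a cosimplicial ring. The main result of Castiglioni and Corti\~nas (\cite{cc}, 9.6 and 9.8) is a Quillen equivalence between $DG$-rings and cosimplicial rings, whose derived functor is the one induced by $K$. Their proof replaces $K$ by a strong monoidal functor built from tensor algebras. The corresponding theorem for simplicial rings is due to Schwede and Shipley \cite{ss}.

The functor $K$ itself is lax \emph{symmetric} monoidal. Thus for every coloured operad $P$ in $\cha$ there are a cosimplicial operad $KP$ and a functor
\begin{equation}\label{kalg}
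K:\alg_P\to\alg_{KP}.
\end{equation}
When $P$ is \emph{linear}, that is, concentrated in degree zero, \eqref{kalg} goes from $DG$ to cosimplicial $P$-algebras. Our subject is the question of when it is an equivalence of homotopy theories. Over a field of characteristic zero the commutative case is well known (see Pridham \cite{pr}, Proposition 4.27), and White and Yau \cite{wy} treat commutative and Lie algebras as instances of a lifting theorem for coloured operads. Here the ground ring is arbitrary, and no flatness or cofibrancy is assumed.

Call $P$ \emph{admissible} if $\alg_P$ is a model category with quasi-isomorphisms as weak equivalences and surjections as fibrations. This is what is needed in order to ask whether \eqref{kalg} is a Quillen equivalence. We prove that nothing else is needed (Theorem \ref{main1}):
\begin{equation}\label{intro1}
P\text{ admissible}\quad\Longrightarrow\quad K\text{ is a right Quillen equivalence.}
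\end{equation}
This covers all nonsymmetric $DG$-operads, all $DG$-operads over a $\Q$-algebra, and the operad whose algebras are the symmetric operads without constants over a given ring.

Weak equivalences can be inverted even when there is no model structure, and for linear operads we answer the question completely. Write $P_A$ for the enveloping operad of a $P$-algebra $A$. Theorem \ref{main2} says, in the case of one colour, that
\begin{equation}\label{intro2}
\ho K\text{ is an equivalence}\iff
\begin{array}{c}
P_A(r)\text{ is a cohomologically trivial $\Sigma_r$-module}\\
\text{for all $r$ and all $P$-algebras $A$ in $\Ab$.}
\end{array}
\end{equation}
If the condition holds, $K$ is an equivalence of $\infty$-categories. If it fails, $\ho K$ is not even essentially surjective. For operads which are not linear we obtain only sufficient conditions.

Two simpler criteria suggest themselves, and both turn out to be wrong. There is an operad with free symmetric group actions for which $\ho K$ is not an equivalence (Proposition \ref{free}). There is also an operad which is not admissible and for which it is one (Proposition \ref{nonadm}).

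The proofs start from the commutative $DG$-ring $E^n=\Lambda(e_0,\dots,e_n)$, where $|e_i|=-1$ and $de_i=1$. The group $K^nB$ consists of the cocycles of degree zero in $B\otimes E^n$. Keeping all nonnegative degrees we get a cosimplicial complex $\Xi B$ and symmetric monoidal equivalences
\begin{equation}\label{zig}
B\longrightarrow\Xi B\longleftarrow KB .
\end{equation}
This description of $K$ is close in spirit to \v Severa's use of the pair groupoid of the odd line \cite{sev}. An inverse of $K$ is then produced by a small object argument, which takes the place of the rational Thom-Sullivan functor \cite{hs}. The necessity in \eqref{intro2} comes from smash powers of spheres and from the finiteness of the global dimension of Schur algebras.

For associative monoids, \eqref{zig} and Illusie's total d\'ecalage \cite{il} give more. We show in Theorem \ref{cup} that the cochain complex with its cup product is a homotopy inverse of $K$ in any abelian category with a biadditive tensor product. Opposite categories are allowed, and so for any commutative ring $k$
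\begin{equation}\label{intro3}
\ho(\text{simplicial $k$-coalgebras})\simeq\ho(\text{chain $DG$ $k$-coalgebras}).
\end{equation}
Sor\'e obtained such an equivalence for connected coalgebras over a field \cite{so1}. Without connectedness it has been reported to fail \cite{so2}; see Remark \ref{sore}.

Section \ref{prelim} fixes terminology. The maps \eqref{zig} are studied in Section \ref{xi}, and the ingredients of the inverse of $K$ in Section \ref{ir}. Monoids and coalgebras are treated in Section \ref{comcup}. Section \ref{young} contains the results we need on modules over symmetric groups. We prove \eqref{intro1} and \eqref{intro2} in Section \ref{equi}, and give the two counterexamples in Section \ref{exam}.

\section{Complexes, operads and algebras}\label{prelim}

Tensor products of complexes obey the Koszul sign rule. We write $S(q)$ for $\Z$ placed in degree $q$, and $D(q)$ for the complex $\Z\overset{1}{\to}\Z$ in degrees $q,q+1$. If $X\in\Ab^\Delta$, then $\Ce X$ is its unnormalized complex and $\pi^*X=H^*\Ce X$. The normalized complex is
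\[
N^pX=X^p\Big/\sum_{i=1}^p\partial_iX^{p-1},
\]
with coboundary $\partial$ induced by $\partial_0$. A map of complexes, of cosimplicial groups, or of algebras in either category is a \emph{weak equivalence} if it induces an isomorphism on $H^*$, respectively $\pi^*$. It is a \emph{fibration} if it is surjective. These classes make $\cha\simeq\Ab^\Delta$ a model category (\cite{cc}, \S4). The maps $0\to D(q)$, $q\ge0$, generate the trivial cofibrations. The maps $S(q+1)\to D(q)$ and $S(0)\to0$ generate the cofibrations.

For $X\in\Ab^\Delta$ put
\[
(X^{\Delta[1]})^n=\prod_{t\in\hom_\Delta([n],[1])}X^n,\qquad (\alpha x)_t=\alpha(x_{t\alpha}).
\]
This functor is lax symmetric monoidal. The diagonal $X\to X^{\Delta[1]}$ and the evaluations $X^{\Delta[1]}\to X$ at the two constant maps are monoidal transformations. They are weak equivalences by the Eilenberg-Zilber theorem.

\begin{defi}
Let $F$ be a functor which preserves weak equivalences. It is a \emph{homotopy equivalence} if there is such a functor $T$ in the opposite direction for which $FT$ and $TF$ are connected to the identities by zigzags of natural weak equivalences.
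\end{defi}

A homotopy equivalence induces an equivalence of the $\infty$-categorical localizations, and hence of the homotopy categories.

Operads are symmetric and have an arbitrary set of colours. Objects are accordingly families indexed by the colours, and functors are applied to each member. A \emph{$DG$-operad} is an operad in $\cha$, and a \emph{linear operad} is one in $\Ab$. An algebra in $\Ab$ over a linear operad is called \emph{ordinary}. Working over $\Z$ loses nothing. Indeed an operad $P$ over a commutative ring $k$ has the same algebras when it is regarded as an operad over $\Z$, because the scalars occur among its unary operations.

We write $P(W)$ for the free algebra on $W$. If $M$ is a right $P$-module and $A$ a $P$-algebra, $M\circ_PA$ is the coequalizer of the two maps $M(P(A))\rightrightarrows M(A)$. It is additive in $M$. Extension of scalars along a map of operads $P\to P'$ is $A\mapsto P'\circ_PA$. See \cite{fr} for these constructions.

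Let $\uc=(c_1,\dots,c_r)$ be a list of colours, $\Sigma_{\uc}\subset\Sigma_r$ its stabilizer, and $o$ a colour. The corresponding component of the \emph{enveloping operad} of $A$ is the $\Sigma_{\uc}$-module
\[
P_A(\uc;o)=P(\uc,-;o)\circ_PA .
\]
It is spanned by operations in which all inputs but the first $r$ have been filled with elements of $A$. There is a natural isomorphism
\begin{equation}\label{env}
(A\amalg P(W))_o=\bigoplus_{\uc}\bigl(P_A(\uc;o)\otimes W_{c_1}\otimes\dots\otimes W_{c_r}\bigr)_{\Sigma_{\uc}} .
\end{equation}
Here $\uc$ runs over the lists up to permutation, and the empty list contributes $A_o$. The formula is clear for free $A$, and both sides preserve reflexive coequalizers.

\begin{defi}
A family $W$ of complexes is a \emph{sum of disks} if each $W_c$ is a direct sum of complexes $D(q)$, $q\ge0$. An algebra $B$ over a $DG$-operad $P$ is \emph{good} if $B\to B\amalg P(W)$ is a weak equivalence for every sum of disks $W$.
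\end{defi}

\begin{lemm}\label{models}
{\rm i)} For every operad $O$ in $\Ab^\Delta$, the weak equivalences and fibrations above make $\alg_O$ a model category.

{\rm ii)} A $DG$-operad is admissible if and only if all its algebras are good.
\end{lemm}
\begin{proof}
In both cases the category of algebras is locally presentable, and the forgetful functor preserves filtered colimits. By the transfer principle (\cite{bm}, 2.5), the model structure exists if and only if the relative cell complexes built from the free maps on the generating trivial cofibrations are weak equivalences. For a $DG$-operad these are exactly the maps $B\to B\amalg P(W)$ with $W$ a sum of disks. This gives ii). By Quillen's path object argument (\cite{bm}, 2.6), the condition holds if all algebras are fibrant and have functorial path objects. In i) such a path object is $X^{\Delta[1]}$, on which $O$ acts through $O\to O^{\Delta[1]}$.
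\end{proof}

\section{The functor $\Xi$}\label{xi}

Let $E^n=\Lambda(e_0,\dots,e_n)$, with $|e_i|=-1$ and $de_i=1$. The rule $\alpha(e_i)=e_{\alpha(i)}$ makes $E$ a cosimplicial commutative $DG$-ring, concentrated in nonpositive degrees. For $B\in\cha$ put
\begin{equation}\label{defxi}
\Xi^nB=(B\otimes E^n)^{\ge0},\qquad K^nB=Z^0(B\otimes E^n).
\end{equation}
Thus $\Xi^nB$ is the subcomplex of all elements of nonnegative degree. The product of $E^n$ makes both functors lax symmetric monoidal. The inclusions
\[
\kappa:B\to\Xi^nB,\qquad \iota:K^nB\to\Xi^nB
\]
are monoidal and compatible with the cosimplicial structure, $B$ being constant. If $B$ is concentrated in degree zero, then $\Xi^nB=K^nB=B$. The complex $B\otimes E^n$ has the contraction
\begin{equation}\label{contr}
s(b\otimes x)=(-1)^{|b|}b\otimes e_0x,\qquad ds+sd=1 .
\end{equation}

We check first that \eqref{defxi} is the functor considered in \cite{cc}. Put $v_i=e_i-e_0$ and $V^n=\bigoplus_{i=1}^n\Z v_i$. In \cite{cc}, \S\S3--5, the Dold-Kan functor is described as $\bigoplus_jB^j\otimes\Lambda^jV^n$, with
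\begin{equation}\label{ccform}
\alpha(a\otimes x)=a\otimes\alpha x+da\otimes v_{\alpha(0)}\alpha x,\qquad (a\otimes x)(b\otimes y)=ab\otimes xy .
\end{equation}

\begin{lemm}
Put $\epsilon_j=(-1)^{j(j-1)/2}$. The map
\[
\bigoplus_jB^j\otimes\Lambda^jV^n\to K^nB,\qquad a\otimes x\mapsto\epsilon_j\bigl(a\otimes x+(-1)^jda\otimes e_0x\bigr)
\]
is an isomorphism, compatible with cosimplicial structures and products.
\end{lemm}
\begin{proof}
An element of $B\otimes E^n$ is uniquely of the form $u+sw$ with $u,w\in B\otimes\Lambda V^n$. By \eqref{contr} it is a cocycle if and only if $w=-du$. So the map is bijective, and identities in $K^nB$ may be tested after applying the ring map $e_0\mapsto0$, $v_i\mapsto v_i$. Compatibility with \eqref{ccform} then amounts to $\epsilon_{j+1}=(-1)^j\epsilon_j$ and $\epsilon_{i+j}=(-1)^{ij}\epsilon_i\epsilon_j$.
\end{proof}

\begin{nota}\label{total}
A cosimplicial complex $Y\in(\cha)^\Delta$ has \emph{levels} $Y^n\in\cha$ and \emph{rows} $Y^{\bullet,q}\in\Ab^\Delta$. We regard a complex as a constant cosimplicial complex, and a cosimplicial group as one concentrated in row zero. A map is a \emph{total equivalence} if it induces a quasi-isomorphism on $\tot\Ce Y$. Since $\Ce Y$ lies in the first quadrant, a weak equivalence on all levels, or on all rows, is a total equivalence.

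We call $Y$ \emph{row-exact} if $\pi^p(Y^{\bullet,q})=0$ for all $p\ge1$ and $q\ge0$. In this case the inclusion $\pi^0Y\to Y$ of the equalizer of $Y^0\rightrightarrows Y^1$ is a total equivalence.

Finally we define a lax symmetric monoidal functor
\[
\bk:(\cha)^\Delta\to\Ab^\Delta,\qquad(\bk Y)^n=K^n(Y^n).
\]
It restricts to $K$ on complexes and to the identity on cosimplicial groups. The Eilenberg-Zilber theorem (dual to \cite{we}, 8.5.1) gives $\pi^*\bk Y\cong H^*\tot\Ce Y$ naturally. Hence $\bk$ takes total equivalences to weak equivalences.
\end{nota}

\begin{lemm}\label{xilem}
Let $B\in\cha$.

{\rm i)} The map $\iota:K^nB\to\Xi^nB$ is a cochain homotopy equivalence. If $P$ is a $DG$-operad, then $K^nP\to\Xi^nP$ is a homotopy equivalence of complexes of right $K^nP$-modules.

{\rm ii)} $\Xi B$ is row-exact, and $\kappa$ identifies $B$ with $\pi^0\Xi B$. Moreover, to each cocycle $z\in N^p(\Xi B)^{\bullet,q}$ with $p\ge1$ one can assign, naturally in $B$, an element $h(z)$ such that $\partial h(z)=z$.
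\end{lemm}
\begin{proof}
Let $\rho:\Xi^nB\to K^nB$ be $ds$ in degree zero and $0$ elsewhere. Let $s'$ be $s$ in positive degrees and $0$ in degree zero. By \eqref{contr}, $\rho\iota=1$ and $ds'+s'd=1-\iota\rho$. On the operad $P\otimes E^n$ the maps $d$ and $s$ commute with permutations, and $s(\mu\circ_i\nu)=(s\mu)\circ_i\nu$. If $\nu\in K^nP$, then also $d(\mu\circ_i\nu)=(d\mu)\circ_i\nu$. So $\rho$ and $s'$ are maps of right $K^nP$-modules. This proves i).

The image of $\partial_i:E^{p-1}\to E^p$ is spanned by the monomials not containing $e_i$. Therefore
\[
N^p(\Xi B)^{\bullet,q}=(B^{p+q}\otimes e_1\cdots e_p)\oplus(B^{p+q+1}\otimes e_0\cdots e_p).
\]
The coboundary vanishes on the first summand, and sends $b\otimes e_0\cdots e_p$ to $b\otimes e_1\cdots e_{p+1}$. So the cocycles form the first summand, and ii) holds with $h(b\otimes e_1\cdots e_p)=b\otimes e_0\cdots e_{p-1}$.
\end{proof}

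\section{The functors $I$ and $R$}\label{ir}

Let $P$ be a $DG$-operad. We have maps $P\overset{\kappa}{\to}\Xi P\overset{\iota}{\leftarrow}KP$ of operads in cosimplicial complexes. For a $KP$-algebra $X$, extension of scalars along $\iota$ gives a $\Xi P$-algebra with levels
\[
(IX)^n=\Xi^nP\circ_{K^nP}X^n .
\]
Restricting along $\kappa$ we get a functor $I:\alg_{KP}\to(\alg_P)^\Delta$. In the other direction we have $\bk:(\alg_P)^\Delta\to\alg_{KP}$. If $P$ is linear then $IX=X$, and the next lemma is trivial.

\begin{lemm}\label{ilem}
{\rm i)} The unit $X\to IX$ is a weak equivalence on each level.

{\rm ii)} There is a zigzag of natural weak equivalences of $KP$-algebras between $X$ and $\bk IX$.
\end{lemm}
\begin{proof}
For i), apply the additive functor $-\circ_{K^nP}X^n$ to the homotopy equivalence of \ref{xilem} i).

The cosimplicial group $U=\bk IX$ is an algebra over $O=\bk\Xi P$. There are two operad maps $i_0=\bk\kappa$ and $i_1=\bk\iota$ from $KP$ to $O$. The $KP$-algebra in the statement is $i_0^*U$, whereas i) gives a weak equivalence of $KP$-algebras $X\to i_1^*U$. We join them by a homotopy.

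Since $E^n$ lies in nonpositive degrees, $O^n=Z^0(P\otimes E^n\otimes E^n)$. The maps $i_0$ and $i_1$ are induced by $x\mapsto1\otimes x$ and $x\mapsto x\otimes1$, respectively. For $t:[n]\to[1]$ define a map of $DG$-rings
\[
\phi_t:E^n\to E^n\otimes E^n,\qquad
\phi_t(e_i)=\begin{cases}1\otimes e_i&\text{if }t(i)=0,\\ e_i\otimes1&\text{if }t(i)=1.\end{cases}
\]
Then $\phi_t\alpha=(\alpha\otimes\alpha)\phi_{t\alpha}$ for every $\alpha:[m]\to[n]$. So the $\phi_t$ define a map of cosimplicial operads $\phi:KP\to O^{\Delta[1]}$ whose evaluations are $i_0$ and $i_1$. Since $U^{\Delta[1]}$ is an $O^{\Delta[1]}$-algebra, we obtain
\[
X\weq i_1^*U\lweq\phi^*(U^{\Delta[1]})\weq i_0^*U .\qedhere
\]
\end{proof}

\begin{lemm}\label{rlem}
There are an endofunctor $R$ of $(\alg_P)^\Delta$ and a natural map $Y\to RY$ with the following properties.

{\rm i)} $RY$ is row-exact.

{\rm ii)} For each $n$, the map $Y^n\to(RY)^n$ is isomorphic under $Y^n$ to $Y^n\to Y^n\amalg P(W)$ for some sum of disks $W$.

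{\rm iii)} If $B\in\alg_P$, every map $f:Y\to\Xi B$ in $(\alg_P)^\Delta$ has an extension $\tilde f:RY\to\Xi B$ which is natural in $(Y,B,f)$.
\end{lemm}
\begin{proof}
For $p\ge1$ and $q\ge0$ consider the inclusion of cosimplicial complexes with levels
\begin{equation}\label{cell}
K^nS(p)\otimes D(q)\hookrightarrow K^nD(p-1)\otimes D(q).
\end{equation}
Let $c$ be a colour. A map from the source of \eqref{cell} to $Y_c$ is a cocycle $z\in N^pY_c^{\bullet,q}$. An extension of it to the target is an element $y\in N^{p-1}Y_c^{\bullet,q}$ with $\partial y=z$. For each quadruple $(p,q,c,z)$ take the map of free $P$-algebras induced by \eqref{cell} in colour $c$. Let $Y\to R_1Y$ be the pushout of the coproduct of all these maps. Thus $R_1Y$ is obtained by freely adjoining elements $y_z$ with $\partial y_z=z$. A map $g:Y\to Y'$ acts by $y_z\mapsto y_{gz}$. Let $RY$ be the colimit of $Y\to R_1Y\to R_1R_1Y\to\cdots$.

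This colimit is computed on underlying groups. So each cocycle with $p\ge1$ comes from a cocycle at a finite stage, and is a coboundary at the next. This proves i).

The inclusion $K^nS(p)\subset K^nD(p-1)$ splits, because its cokernel $K^nS(p-1)$ is free. Hence on level $n$ each step is a coproduct with the free algebra on a sum of disks. This proves ii).

For iii), extend $f$ to $R_1Y$ by $y_z\mapsto h(fz)$, with $h$ as in \ref{xilem} ii), and iterate. The extension is natural because $h$ is.
\end{proof}

\section{Comparison with the cup product}\label{comcup}

In this section $\A$ is an abelian category with a monoidal structure which is additive in each variable. No exactness or symmetry is required. A \emph{$DG$-monoid} is a monoid in $\cha(\A)$.

Each $E^n$ is a finitely generated free abelian group, so \eqref{defxi} defines lax monoidal functors on $\cha(\A)$. The formulas in the proof of \ref{xilem} still show that $\kappa$ and $\iota$ are total equivalences. The functor $\bk$ is lax monoidal and takes total equivalences to weak equivalences, since the Eilenberg-Zilber theorem holds in every abelian category.

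If $X$ is a cosimplicial monoid, $\Ce X$ is a $DG$-monoid under the Alexander-Whitney cup product
\[
X^p\otimes X^q\to X^{p+q}\otimes X^{p+q}\to X^{p+q}.
\]
The first map is induced by the inclusions of $[p]$ and $[q]$ as initial and final segments of $[p+q]$.

\begin{them}\label{cup}
The functors $K$ and $\Ce$ are mutually inverse homotopy equivalences between $DG$-monoids and cosimplicial monoids in $\A$.
\end{them}
\begin{proof}
Both functors preserve weak equivalences. If $Y$ is a cosimplicial $DG$-monoid, the cup product with Koszul signs makes $\tot\Ce Y$ a $DG$-monoid. For a $DG$-monoid $B$, the maps $\kappa$ and $\iota$ therefore give natural weak equivalences of $DG$-monoids
\[
B\weq\tot\Ce\,\Xi B\lweq\Ce KB .
\]

Now let $X$ be a cosimplicial monoid. Write $[n]*[m]=[n+m+1]$ for the ordinal sum, and define a cosimplicial $DG$-monoid by
\[
Y^n=\Ce\bigl([m]\mapsto X([n]*[m])\bigr).
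\]
The inclusions $[n]\to[n]*[m]\leftarrow[m]$ are natural in both variables. They induce maps of cosimplicial $DG$-monoids
\begin{equation}\label{dec}
X\longrightarrow Y\longleftarrow\Ce X,
\end{equation}
where $X$ lies in row zero and $\Ce X$ is constant. On level $n$ the first map is the augmentation of the complex
\[
0\to X^n\to X([n]*[0])\to X([n]*[1])\to\cdots .
\]
This complex is contracted by the codegeneracies which identify the last vertex of the first summand with the first vertex of the second. On row $m$ the second map is the augmentation of
\[
0\to X^m\to X([0]*[m])\to X([1]*[m])\to\cdots ,
\]
which is contracted, up to sign, by the same codegeneracies. So both maps in \eqref{dec} are total equivalences. Applying $\bk$ gives natural weak equivalences of cosimplicial monoids
\[
X\weq\bk Y\lweq K\Ce X .\qedhere
\]
\end{proof}

\begin{coro}\label{coalg}
Let $k$ be a commutative ring. The normalized chain complex, with the Alexander-Whitney coproduct, is a homotopy equivalence from simplicial coassociative counital $k$-coalgebras to nonnegatively graded coassociative counital chain $DG$-coalgebras. On both sides the weak equivalences are the quasi-isomorphisms.
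\end{coro}
\begin{proof}
Apply Theorem \ref{cup} to the opposite of the category of $k$-modules. The projection from unnormalized to normalized chains is a natural quasi-isomorphism of $DG$-coalgebras.
\end{proof}

\begin{rema}\label{sore}
Over a field this functor is left Quillen \cite{so1}, and so it is a Quillen equivalence. This contradicts the main statement of \cite{so2}, in the form in which it is quoted for coassociative coalgebras in \cite{pe} and in \cite{pry}, \S1.2. We have not analysed the argument of \cite{so2}. Corollary \ref{coalg} says nothing about cocommutative coalgebras, and it is not used below.
\end{rema}

\section{Young subgroups and cohomological triviality}\label{young}

A module $M$ over a finite group $G$ is \emph{cohomologically trivial} if its Tate cohomology $\hat H^*(H,M)$ vanishes for every subgroup $H\subset G$. We use the theorems of Nakayama and Rim (\cite{br}, VI.8), by which each of the following is equivalent to cohomological triviality:
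\begin{itemize}
\item $M$ has projective dimension at most $1$ over $\Z G$;
\item for each Sylow subgroup $H$, $\hat H^i(H,M)=0$ for two consecutive values of $i$.
\end{itemize}
A \emph{Young subgroup} of $\Sigma_r$ is the group of permutations preserving each block of some partition of $\{1,\dots,r\}$. Conjugates and intersections of Young subgroups are Young subgroups.

\begin{lemm}\label{acyc}
Let $M$ be a cohomologically trivial $G$-module. Let $C$ be a nonnegatively graded complex of $\Z$-free $G$-modules which is contractible over $\Z$. Then $(M\otimes C)_G$ is acyclic.
\end{lemm}
\begin{proof}
The tensor product of a projective $G$-module with a $\Z$-free one is projective. So each $M\otimes C^i$ has projective dimension at most $1$, and is cohomologically trivial. The complex $M\otimes C$ is acyclic. Its modules of cocycles thus satisfy $Z^0=0$ and fit into exact sequences
\[
0\to Z^i\to M\otimes C^i\to Z^{i+1}\to0 .
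\]
By induction every $Z^i$ is cohomologically trivial. In particular $H_1(G,Z^{i+1})=0$, so these sequences stay exact on taking coinvariants.
\end{proof}

\begin{lemm}\label{schur}
Let $G\subset\Sigma_r$ be a Young subgroup and $M$ a $G$-module. If $H_i(H,M)=0$ for all $i\ge1$ and all Young subgroups $H\subset G$, then $M$ is cohomologically trivial.
\end{lemm}
\begin{proof}
By Mackey's formula and Shapiro's lemma, the module induced from $M$ to $\Sigma_r$ satisfies the same hypothesis. Its restriction to $G$ has $M$ as a summand. So we may assume $G=\Sigma_r$.

The module $U=(\Z^r)^{\otimes r}$ is a sum of modules $\Z[G/H]$ with $H$ Young, and one of these is $\Z G$. By hypothesis $\tor_i^{\Z G}(M,U)=0$ for $i\ge1$. The integral Schur algebra $\mathcal S=\End_G(U)$ is noetherian. By a theorem of Akin-Buchsbaum and Donkin (\cite{ab}, \cite{do}; see also \cite{to}) it has finite global dimension. Hence, for a finitely generated $G$-module $L$, the right $\mathcal S$-module $\hom_G(U,L)$ has a finite resolution by finitely generated projectives.

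Let $e\in\mathcal S$ be a projection onto the summand $\Z G$. Right multiplication by $e$ is an exact functor from right $\mathcal S$-modules to $G$-modules. It takes $\mathcal S$ to $U$ and $\hom_G(U,L)$ to $L$. So $L$ has a finite resolution by summands of sums of copies of $U$, and $\tor_i^{\Z G}(M,L)=0$ for large $i$. Taking $L=\Z[G/H]$ we get $H_i(H,M)=0$ for large $i$ and every subgroup $H$. Since $H_i=\hat H^{-i-1}$ for $i\ge1$, the lemma follows.
\end{proof}

\begin{propo}\label{spheres}
Let $G\subset\Sigma_r$ be a Young subgroup and $M$ a $G$-module. Suppose that for every Young subgroup $H\subset G$ and every even $m>0$,
\begin{equation}\label{vanish}
\pi^n\bigl((M\otimes(KS(m))^{\otimes r})_H\bigr)=0\qquad(n<mr).
\end{equation}
Then $M$ is cohomologically trivial.
\end{propo}
\begin{proof}
We verify the hypothesis of Lemma \ref{schur} by induction on the order of $H$. We may assume that $H$ is nontrivial, so that its partition has $l<r$ blocks.

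The cosimplicial group $KS(m)$ is that of reduced cochains on the sphere $S^m=\Delta[m]/\partial\Delta[m]$. So $C=N((KS(m))^{\otimes r})$ is the reduced normalized cochain complex of $(S^m)^{\wedge r}$. Its top degree is $mr$, and it maps quasi-isomorphically onto its cohomology $S(mr)$. Since $m$ is even, $H$ acts trivially on the latter.

The stabilizer of a simplex other than the base point is a Young subgroup, and the $H$-fixed simplicial subset is $(S^m)^{\wedge l}$. Restriction to this subset gives a degreewise split exact sequence of bounded complexes of $H$-modules
\begin{equation}\label{fixed}
0\to C'\to C\to C''\to0 .
\end{equation}
The terms of $C'$ are sums of modules $\Z[H/H']$ with $H'\subsetneq H$ Young. The complex $C''$ has trivial action and is homotopy equivalent to $S(ml)$.

Choose a projective resolution $F\to M$ over $\Z H$, with $F_i$ in degree $-i$. Let $\tilde F$ be the augmented complex, with $M$ in degree $1$. For $H'\subset H$, the cohomology of $\tilde F_{H'}$ is $H_i(H',M)$ in degree $-i$ for $i\ge1$, and zero in nonnegative degrees. By the inductive hypothesis $(\tilde F\otimes C')_H$ is acyclic. By \eqref{fixed}, then,
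\[
H^n((\tilde F\otimes C)_H)\cong H^{n-ml}(\tilde F_H)=0\qquad(n\ge ml).
\]
Now consider the exact sequence
\[
H^n((\tilde F\otimes C)_H)\to H^n((F\otimes C)_H)\to H^n((M\otimes C)_H).
\]
The middle term is $H_{mr-n}(H,M)$, and by \eqref{vanish} the last term vanishes for $n<mr$. Therefore $H_i(H,M)=0$ for $1\le i\le m(r-l)$. As $m$ is arbitrarily large, this completes the induction.
\end{proof}

\section{Dold-Kan equivalence for algebras over operads}\label{equi}

\begin{propo}\label{key}
Let $P$ be a $DG$-operad. Suppose that the $P$-algebra $(IX)^n$ is good for all $X\in\alg_{KP}$ and $n\ge0$. Then $K:\alg_P\to\alg_{KP}$ is a homotopy equivalence, with inverse $T=\pi^0RI$.
\end{propo}
\begin{proof}
By the hypothesis and \ref{rlem} ii), $IX\to RIX$ is a weak equivalence on each level. By \ref{rlem} i), $TX\to RIX$ is a total equivalence. Applying $\bk$ we get natural weak equivalences of $KP$-algebras
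\[
\bk IX\weq\bk RIX\lweq KTX .
\]
Together with \ref{ilem} ii), they connect $KT$ to the identity. Since $K$ reflects weak equivalences, it follows that $T$ preserves them.

Let $B\in\alg_P$. As $\Xi B$ is a $\Xi P$-algebra, $\iota:KB\to\Xi B$ induces a natural map $f:IKB\to\Xi B$ of $\Xi P$-algebras, and hence of cosimplicial objects of $\alg_P$. By \ref{rlem} iii) we obtain a natural factorization of $\iota$ as
\[
KB\to IKB\to RIKB\overset{\tilde f}{\longrightarrow}\Xi B .
\]
The first two maps are weak equivalences on each level, and so is the composite, by \ref{xilem} i). Hence $\tilde f$ is a total equivalence. Its source and target are row-exact. Therefore $\pi^0\tilde f:TKB\to\pi^0\Xi B=B$ is a natural weak equivalence of $P$-algebras.
\end{proof}

\begin{them}\label{main1}
For every admissible $DG$-operad $P$, the functor $K:\alg_P\to\alg_{KP}$ is a homotopy equivalence and the right adjoint of a Quillen equivalence.
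\end{them}
\begin{proof}
By Lemma \ref{models}, $\alg_{KP}$ is a model category and all $P$-algebras are good. So $K$ is a homotopy equivalence by Proposition \ref{key}. It preserves limits and filtered colimits, as these are computed on underlying objects. Both categories being locally presentable, it has a left adjoint. It also preserves fibrations and weak equivalences. Thus it is a right Quillen functor whose derived functor is an equivalence, and \cite{hov}, 1.3.13 applies.
\end{proof}

\begin{them}\label{main2}
Let $P$ be a linear operad, and consider $K$ as a functor from nonnegatively graded $DG$ $P$-algebras to cosimplicial $P$-algebras. The following are equivalent.

{\rm i)} $K$ is a homotopy equivalence.

{\rm ii)} $\ho K$ is an equivalence of categories.

{\rm iii)} Every cosimplicial $P$-algebra is weakly equivalent to one of the form $KB$.

{\rm iv)} For every ordinary $P$-algebra $A$, every list $\uc$ and every colour $o$, the $\Sigma_{\uc}$-module $P_A(\uc;o)$ is cohomologically trivial.

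{\rm v)} Every ordinary $P$-algebra is good.
\end{them}
\begin{proof}
Clearly i)$\Rightarrow$ii)$\Rightarrow$iii). Lemma \ref{acyc}, applied to the summands of \eqref{env} with $r\ge1$, gives iv)$\Rightarrow$v). Since $(IX)^n=X^n$ is an ordinary algebra, Proposition \ref{key} gives v)$\Rightarrow$i).

Assume iii). We check that $M=P_A(\uc;o)$ and $G=\Sigma_{\uc}$ satisfy \eqref{vanish}. Let $H\subset G$ be a Young subgroup, with blocks of sizes $r_1,\dots,r_l$. The list $\uc$ is constant on each block. Let $W$ be the sum of $l$ copies of $S(m)$, the $j$th placed in the colour of the $j$th block. Regard $A$ as a constant cosimplicial algebra and put
\[
X=A\amalg P(KW).
\]
A map $X\to X'$ consists of a homomorphism $A\to\pi^0X'$ and $l$ cocycles in $N^mX'$ of the appropriate colours. A trivial fibration is bijective on $\pi^0$ and surjective on cocycles. So $X$ is cofibrant in the model structure of \ref{models} i). All objects are fibrant, and thus iii) provides an actual weak equivalence $f:X\to KB$.

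The map $f$ corresponds to a homomorphism $A\to\pi^0KB=Z^0B$ and a cochain map $W\to B$. These define a map of $DG$-algebras $g:A\amalg P(W)\to B$, and $f=Kg\circ\eta$ for the canonical map
\[
\eta:X\to K(A\amalg P(W)).
\]
Hence $\eta$ is injective on $\pi^*$.

Grade both sides by the number of factors taken from each of the $l$ summands of $W$. Then $\eta$ is homogeneous. By \eqref{env}, the component of $X_o$ of multidegree $(r_1,\dots,r_l)$ is $(M\otimes(KS(m))^{\otimes r})_H$. The same component of $A\amalg P(W)$ is a complex concentrated in degree $mr$. This proves \eqref{vanish}, and iv) follows from Proposition \ref{spheres}.
\end{proof}

\begin{coro}
Let $k$ be a commutative ring. The functor $K$ is a right Quillen equivalence for

{\rm i)} algebras over any nonsymmetric coloured $DG$-operad over $k$;

{\rm ii)} algebras over any coloured $DG$-operad over $k$, if $k$ is a $\Q$-algebra;

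{\rm iii)} symmetric operads over $k$ which vanish in arity zero.
\end{coro}
\begin{proof}
By Theorem \ref{main1} and Lemma \ref{models} it suffices to see that all algebras are good. Let $W$ be a sum of disks. In case i) the nonsymmetric form of \eqref{env} has no coinvariants, so its summands with $r\ge1$ are contractible. In case ii) they are retracts of contractible complexes. The objects in iii) are the algebras over a linear operad whose colours are the positive integers. They have a model structure even in unbounded complexes, by Hinich \cite{hi}, and hence they are good.
\end{proof}

\begin{coro}
Let $k$ be a commutative ring and $n\ge1$.

{\rm i)} For commutative $k$-algebras, and for symmetric operads over $k$ with arity zero allowed, $\ho K$ is an equivalence if and only if $k$ is a $\Q$-algebra.

{\rm ii)} For nonunital commutative $k$-algebras in which all products of $n+1$ elements vanish, $\ho K$ is an equivalence if and only if $n!$ is invertible in $k$.
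\end{coro}
\begin{proof}
A module on which the order of the group is invertible is cohomologically trivial. This gives sufficiency, since in ii) $P_A(r)=0$ for $r>n$.

For necessity in the commutative cases, take for $A$ the initial algebra. For a prime $p$, with $p\le n$ in case ii), $P_A(p)$ is the trivial module $k$, and $\hat H^0(\Z/p,k)=k/pk$. For operads we use Fresse's example, recorded in \cite{hi}. Freely adjoining $D(0)$ in arity zero to the unital commutative operad produces in arity zero the symmetric algebra of $k\otimes D(0)$. Its $H^1$ contains $k/pk$ for every $p$. So \ref{main2} v) fails unless $k$ is a $\Q$-algebra.
\end{proof}

\section{Comparison with freeness and with admissibility}\label{exam}

Both operads of this section are linear over a ring $k$ and have four colours $a,b,x,z$. Their unary operations are the multiples of the identities and of one operation $u:b\to a$. All other operations have output $z$ and inputs among $a,b,x$. So the only compositions to be specified are those with $u$. We describe the operations whose inputs of colour $x$ come last; the others are obtained by permutation.

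One may always pass to one colour. If $P$ has finitely many colours, the operad with components $\bigoplus_{c_1,\dots,c_r,o}P(c_1,\dots,c_r;o)$ has the same $DG$ and cosimplicial algebras as $P$.

\begin{propo}\label{free}
There is a one-coloured linear operad $P$ such that each $P(r)$ is a finitely generated free $\Z\Sigma_r$-module, but $\ho K$ is not essentially surjective.
\end{propo}
\begin{proof}
Take $k=\Z$, and let $\tau$ generate the group $\Sigma_2$ which permutes two inputs of colour $x$. Put
\[
P(a,x,x;z)=P(b,x,x;z)=\Z\Sigma_2,
\]
and let composition with $u$ be multiplication by $1-\tau$. The components of the associated one-coloured operad are finitely generated and free over the group rings. Let $A$ be the algebra with $A_b=\Z$ and all other components zero. Then $P_A(x,x;z)=\Z\Sigma_2/(1-\tau)$ is the trivial module $\Z$. So \ref{main2} iv) fails, and with it \ref{main2} iii).
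\end{proof}

\begin{rema}
This does not conflict with lifting theorems for $\Sigma$-cofibrant operads in monoidal model categories. With surjections as fibrations, $\cha$ does not satisfy the pushout-product axiom: $S(0)\to0$ is a cofibration and $S(1)$ is cofibrant, but $S(1)\to0$ is not a cofibration.
\end{rema}

\begin{propo}\label{nonadm}
There is a linear operad over $k=\mathbb F_3$ which satisfies the conditions of Theorem {\rm\ref{main2}} and is not admissible.
\end{propo}
\begin{proof}
Let $\gamma,\tau\in\Sigma_3$ be a $3$-cycle and a transposition, and put $\nu=\gamma-\gamma^{-1}$. Then $\nu$ generates the augmentation ideal of $k\langle\gamma\rangle$. The algebra $k\Sigma_3$ is generated by $\nu$ and $\tau$, subject to $\nu^3=0$, $\tau^2=1$ and $\tau\nu=-\nu\tau$.

Let $G_1$ and $G_2$ be two copies of $\Sigma_3$. Let $G_2$ act on $L=k\Sigma_3\oplus k\Sigma_3$ by left multiplication, and let $G_1$ act by
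\[
\tau(y,y')=(y,-y'),\qquad\nu(y,y')=(0,y\nu).
\]
The two actions commute, and as $G_2$-modules
\begin{equation}\label{coinv}
L_{G_1}\cong k\Sigma_3,\qquad(L\otimes\sign)_{G_1}\cong k[\Sigma_3/\langle\gamma\rangle].
\end{equation}
Choose a surjection $V_3\to L$ from a free $k[G_1\times G_2]$-module. Let $V_1=V_2$ be its kernel, and put $V_0=0$. Since $L$ is free over $kG_2$, all the modules $V_t$ and $V_t/V_{t-1}$ are projective over $kG_2$. If $c_1,c_2,c_3\in\{a,b\}$ and exactly $t$ of them equal $b$, put
\[
P(c_1,c_2,c_3,x,x,x;z)=V_t .
\]
Permutations of the first three inputs act through $G_1$, and those of the last three through $G_2$. Composition with $u$ is the inclusion $V_t\subset V_{t+1}$.

We verify \ref{main2} iv). Only the components $P_A(\uc;z)$ for which $3$ divides $|\Sigma_{\uc}|$ need attention. If $\uc$ contains $a$ three times, the component is zero. If $\uc$ consists of three $b$'s and $j\le3$ copies of $x$, it is $(V_3\otimes A_x^{\otimes(3-j)})_{\Sigma_{3-j}}$, which is free over $k\Sigma_{\uc}$.

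In the remaining nonzero cases $\uc$ contains $x$ three times and $G_2$ has index prime to $3$ in $\Sigma_{\uc}$. It is then enough to prove projectivity over $kG_2$. The linear map $u:A_b\to A_a$ is a direct sum of copies of
\[
0\to k,\qquad k\overset{1}{\to}k,\qquad k\to0 .
\]
Filling an input with the first of these selects the colour $a$. Filling it with the second selects the colour $b$. Filling it with the third takes the cokernel of composition with $u$. It follows that $P_A(\uc;z)$ is a direct sum of modules $M_H$, where $M$ is some $V_t$ or $V_t/V_{t-1}$, and $H\subset G_1$ is the Young subgroup permuting those inputs which are filled with the same summand. If $H\ne G_1$, its order is prime to $3$, and $M_H$ is a summand of the projective module $M$. If $H=G_1$, all three inputs are filled with the same summand, so $M$ is $0$, $V_3$ or $L$. Then $M_H$ is free over $kG_2$, in the last case by \eqref{coinv}. This proves iv).

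Finally, let $B$ be the $DG$-algebra with $B_b=k\otimes S(1)$ and all other components zero. Let $W$ be $D(0)$ in colour $x$, with generator $w$ in degree zero. By \eqref{env} and \eqref{coinv}, up to a shift of degree,
\[
(B\amalg P(W))_z\cong\bigl((L\otimes\sign)_{G_1}\otimes W^{\otimes3}\bigr)_{G_2}\cong(k\otimes W^{\otimes3})_{\langle\gamma\rangle}.
\]
The element $w\otimes w\otimes w$ is nonzero and lies in the lowest degree. Its coboundary is $3\,dw\otimes w\otimes w=0$. Since $B_z=0$, the algebra $B$ is not good, and $P$ is not admissible by Lemma \ref{models}.
\end{proof}

\end{document}
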